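# The small object argument for toposes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every set of geometric morphisms cogenerates an orthogonal factorization system on the 2-category of Grothendieck toposes, and likewise for ∞-toposes. The smallness hypotheses of the classical small object argument fail here. The theorem becomes false if non-invertible 2-cells are ignored, if the set is replaced by a proper class, or if "cogenerates" is replaced by "generates".

As an application we determine the right class of the terminally connected morphisms. The (terminally connected, pro-étale) factorization asserted by Osmond and by Caramello–Osmond does not exist in general. The correct right class consists of the transfinite composites of étale morphisms, and we give a sharp bound on the number of pro-étale steps needed.

## 1. Introduction

Write $\mathrm{Geom}(X,Y)$ for the category of geometric morphisms $X\to Y$ and all natural transformations between their inverse images. For $f:X\to Y$ and $s:U\to V$, write $f\perp s$ if

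$$\mathrm{Geom}(Y,U)\longrightarrow \mathrm{Geom}(X,U)\times_{\mathrm{Geom}(X,V)}\mathrm{Geom}(Y,V)\tag{1}$$

is an equivalence of categories. A *factorization system* is a pair $(\mathcal L,\mathcal R)$ with $\mathcal L={}^\perp\mathcal R$ and $\mathcal R=\mathcal L^\perp$, such that every morphism factors as a member of $\mathcal L$ followed by a member of $\mathcal R$. These are the bifactorization systems of Osmond [O].

### What was known

Several factorization systems for geometric morphisms are known, each through its own construction. They include surjection–inclusion and hyperconnected–localic [El, A4], and connected–algebraic [HTT, 6.3.6.2], [AJ]. Caramello [C, §4.7] factored *essential* morphisms as terminally connected followed by étale. An extension to all morphisms, with pro-étale in place of étale, is asserted in [O, Theorem 5.4.10] and is the main theorem of [CO].

To my knowledge, no general existence theorem was available. The small object arguments of [B, K], and their higher and enriched versions [AL, J], need smallness hypotheses. On the algebraic side these fail already for the object classifier. For every regular $\kappa$, the complement of a point in $2^\kappa=\lim_{\alpha<\kappa}2^\alpha$ is a sheaf that comes from no earlier stage.

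Osmond builds "2-geometries" on toposes out of factorization systems, and asks which ones exist. He sets aside accessibility and the small object argument, expecting that no form of accessibility will apply to toposes [O, Introduction].

### Results

A *tower of length $\alpha$* is an inverse system $(Z_\beta)_{\beta\le\alpha}$ with $Z_\delta=\lim_{\beta<\delta}Z_\beta$ at limit ordinals. Its *steps* are the maps $Z_{\beta+1}\to Z_\beta$, and its *composite* is $Z_\alpha\to Z_0$.

Let $U^{[1]}$ be the topos with $\mathrm{Geom}(E,U^{[1]})=\mathrm{Fun}([1],\mathrm{Geom}(E,U))$. For a set $S$ of geometric morphisms, let $S^+$ consist of the morphisms $s$ and $s^{[1]}$, for $s\in S$, together with all their iterated diagonals.

**Theorem A.** *Let $S$ be any set of geometric morphisms between Grothendieck toposes, or between ∞-toposes. Put $\mathcal L={}^\perp S$ and $\mathcal R=\mathcal L^\perp$. Then $(\mathcal L,\mathcal R)$ is a factorization system. The class $\mathcal R$ consists exactly of the composites of towers whose steps are pullbacks of members of $S^+$.*

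In §4 we deduce general reflection and coreflection theorems, and show that every $S$ gives 2-geometries in Osmond's sense. The next result shows that the three obvious variants of Theorem A are false.

**Theorem B.** *For Grothendieck toposes:*

1. *If orthogonality is defined using only invertible 2-cells in (1), then Theorem A fails for a single map of finite spaces.*
2. *Theorem A fails for some proper class $S$.*
3. *There is a set $S$ of three geometric morphisms such that the toposes $Z$ with $S\perp(Z\to\mathbf{Set})$ do not form a reflective sub-2-category. In particular, $({}^\perp(S^\perp),S^\perp)$ is not a factorization system.*

A morphism $f:X\to Y$ is *terminally connected* if $\Gamma(Y,A)\to\Gamma(X,f^*A)$ is invertible for every object $A$ of $Y$. It is *pro-étale* if it is a small cofiltered limit of étale morphisms over $Y$. The *height* of $f$ is the least $\alpha$ such that $f$ factors as a terminally connected morphism followed by the composite of a tower of length $\alpha$ with pro-étale steps. The assertion of [O, CO] is that the height is always at most $1$.

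**Theorem C.** *For Grothendieck toposes and for ∞-toposes:*

1. *The terminally connected morphisms and the composites of towers of étale morphisms form a factorization system.*

*For Grothendieck toposes, moreover:*

2. *For every ordinal $\alpha$ there is a space $X_\alpha$ such that $\mathrm{Sh}(X_\alpha)\to\mathbf{Set}$ has height greater than $\alpha$. The space $X_1$ is a convergent sequence with two limit points.*
3. *Let $\kappa$ be an uncountable regular cardinal. If $f^*$ is a $\kappa$-morphism (§2), then $f$ has height at most $\kappa$. This bound is attained for every such $\kappa$.*
4. *If $\Gamma(X,-)$ preserves filtered colimits, then every $f:X\to Y$ has height at most $1$.*

Part 2 refutes the assertion of [O, CO]. Part 4 recovers it when the domain is local or coherent.

### Method

We first run the small object argument using only those lifting problems that preserve $\kappa$-compact objects. We then prove a Löwenheim–Skolem theorem: every lifting problem is a $\kappa$-filtered colimit of such problems. The transition maps of this colimit are non-invertible 2-cells. Orthogonality in the sense of (1) makes the solutions functorial in these 2-cells, so the solutions pass to the colimit.

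## 2. $\kappa$-logoi

### Conventions

Sections 2–4 have two readings. In the first, "category" means ordinary category, $\mathcal S=\mathbf{Set}$, and limits and colimits of categories or toposes are bilimits and bicolimits. In the second, "category" means ∞-category and $\mathcal S$ is the ∞-category of spaces.

Following [AJ], a *logos* is a topos viewed algebraically. A morphism of logoi is a functor preserving colimits and finite limits. We write $\mathrm{Fun}^*(A,M)$ for the category of these, so that $\mathrm{Geom}(X,Y)=\mathrm{Fun}^*(Y,X)$.

Throughout, $\kappa$ is an uncountable regular cardinal. A category is *$\kappa$-small* if it has fewer than $\kappa$ isomorphism classes and $\kappa$-small mapping spaces. These are the $\kappa$-compact objects among small categories [HTT, 5.4.1.2]. The $\kappa$-small objects of $\mathcal S$ are closed under finite limits. We write $M^\kappa$ for the $\kappa$-compact objects of $M$.

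We use the following standard facts.

**(F1)** If a presentable category $M$ is generated by a set of $\kappa$-compact objects, then $M^\kappa$ is the closure of that set under $\kappa$-small colimits. Moreover $M=\mathrm{Ind}_\kappa(M^\kappa)$, and cocontinuous functors out of $M$ correspond to functors on $M^\kappa$ preserving $\kappa$-small colimits.

**(F2)** For such an $M$ and $\kappa$-small $I$, the category $\mathrm{Fun}(I,M)$ is $\kappa$-compactly generated, and its $\kappa$-compact objects form $\mathrm{Fun}(I,M^\kappa)$. Indeed these objects are $\kappa$-compact [HTT, 5.3.4.13], and they include the generators $\mathrm{Map}(i,-)\otimes m$ with $m\in M^\kappa$.

**(F3)** A filtered colimit of logoi is the limit of the underlying categories along the right adjoints [SGA4, VI.8.2], [HTT, 6.3.3.1].

**(F4)** For a small category $I$, let $\mathcal S[I]$ be the category of presheaves on the free finite-limit completion $I^{\rm lex}$. Then $\mathrm{Fun}^*(\mathcal S[I],N)\simeq\mathrm{Fun}(I,N)$ for every logos $N$. This is Diaconescu's theorem; see [HTT, 6.1.5.2].

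**(F5)** For a set $W$ of maps in a logos $M$, there is a universal morphism of logoi $M\to M[W^{-1}]$ inverting $W$. It is the reflection onto the objects that are local for all pullbacks of the maps in a set $W^\Delta$.

For ∞-toposes, $W^\Delta$ consists of the members of $W$ and their iterated diagonals; this is the main theorem of [ABFJ]. For Grothendieck toposes, $W^\Delta$ consists of the monomorphisms $\mathrm{im}(w)\to\mathrm{cod}(w)$ and the diagonals $\Delta w$, for $w\in W$ [El, A4.5].

### Closure properties

A *$\kappa$-logos* is a $\kappa$-compactly generated logos $M$ such that $M^\kappa$ is closed under finite limits. Compare the $\kappa$-coherent toposes of [L, §2.3]. A *$\kappa$-morphism* is a morphism between $\kappa$-logoi that preserves $\kappa$-compact objects. We write $\mathrm{Fun}^*_\kappa\subseteq\mathrm{Fun}^*$ for the full subcategory of $\kappa$-morphisms.

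**Lemma 2.1.**

(a) *Presheaves on a $\kappa$-small category form a $\kappa$-logos.*

(b) *Let $q:M\to M'$ be a left exact reflection of a $\kappa$-logos onto a subcategory closed under $\kappa$-filtered colimits. Then $M'$ is a $\kappa$-logos and $q$ is a $\kappa$-morphism.*

(c) *The colimit $M$, among logoi, of a $\kappa$-filtered diagram $(M_j)$ of $\kappa$-morphisms is a $\kappa$-logos. Moreover $M^\kappa=\operatorname{colim}M_j^\kappa$ as categories.*

*Proof.* (a) This follows from (F2).

(b) The functor $q$ preserves $\kappa$-compact objects, so $M'$ is $\kappa$-compactly generated and its terminal object is $\kappa$-compact. Let $D$ be a cospan in $M'^\kappa$. By (F2), it is a $\kappa$-filtered colimit in $M$ of cospans $D_j$ in $M^\kappa$. Hence $D=\operatorname{colim}qD_j$ in $M'$. By (F2) again, $D$ is a retract of some $qD_j$. So $\lim D$ is a retract of the $\kappa$-compact object $q(\lim D_j)$.

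(c) By (F3) and [HTT, 5.5.7.6], $M$ is also the colimit among $\kappa$-compactly generated categories and cocontinuous functors preserving $\kappa$-compact objects. Taking $\kappa$-compact objects carries such $\kappa$-filtered colimits to colimits of categories [HTT, 5.5.7.10–11]. Every finite diagram in $M^\kappa$ therefore comes from some $M_j^\kappa$, and so does its limit. ∎

A *$\kappa$-ary sketch* $T$ is a small category $I$ with a set of cones over finite diagrams and a set of cocones under $\kappa$-small diagrams. Its *models* in a logos $N$ form the full subcategory $\mathrm{Mod}(T,N)\subseteq\mathrm{Fun}(I,N)$ of functors sending the cones to limits and the cocones to colimits. The sketch is *$\kappa$-small* if $I$ is $\kappa$-small and there are fewer than $\kappa$ cones and cocones.

**Proposition 2.2.** *For each $\kappa$-ary sketch $T$ there is a $\kappa$-logos $\mathcal S[T]$ with $\mathrm{Fun}^*(\mathcal S[T],N)\simeq\mathrm{Mod}(T,N)$, naturally in the logos $N$. If $N$ is a $\kappa$-logos, the $\kappa$-morphisms correspond to the models with values in $N^\kappa$.*

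*Proof.* Write $I$ as a $\kappa$-filtered colimit of $\kappa$-small categories $I_j$. Each $I_j^{\rm lex}$ is $\kappa$-small, so $\mathcal S[I_j]$ is a $\kappa$-logos. The transition morphisms preserve representables, so they are $\kappa$-morphisms by (F1). By (F4) and Lemma 2.1(c), $\mathcal S[I]=\operatorname{colim}\mathcal S[I_j]$ is a $\kappa$-logos.

Each cone or cocone of $T$ gives a comparison map in $\mathcal S[I]^\kappa$. Let $W$ be the set of these maps, and put $\mathcal S[T]=\mathcal S[I][W^{-1}]$. This has the required universal property.

The maps in $W^\Delta$ lie in $\mathcal S[I]^\kappa$. For images, this holds because an image is the coequalizer of a kernel pair. Since colimits are universal, it suffices in (F5) to take pullbacks along maps with $\kappa$-compact domain. These pullbacks also lie in $\mathcal S[I]^\kappa$. The local objects are therefore closed under $\kappa$-filtered colimits, and Lemma 2.1(b) applies.

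Finally, $\mathcal S[T]$ is generated by the image of $I^{\rm lex}$, which consists of $\kappa$-compact objects. The last assertion follows from (F1), since $N^\kappa$ is closed under finite limits. ∎

A $\kappa$-logos $M$ has a canonical sketch $T_M$. It consists of $M^\kappa$ with its finite limit cones and its $\kappa$-small colimit cocones, taken up to isomorphism. We have

$$M\simeq\mathcal S[T_M].\tag{2}$$

By (F1), it suffices to see that a cocontinuous functor from $M$ to a logos is left exact as soon as it is left exact on $M^\kappa$. This holds because every cospan in $M$ is a filtered colimit of cospans in $M^\kappa$, and filtered colimits in a logos commute with finite limits.

Call a morphism of logoi *$\kappa$-small* if it is equivalent to the morphism $\mathcal S[T]\to\mathcal S[T']$ induced by a functor $\sigma:I\to I'$, where $T$ and $T'$ are $\kappa$-small sketches and restriction along $\sigma$ carries models to models. Such a morphism is a $\kappa$-morphism.

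For $u:A\to B$, let $\nabla u:B\sqcup_AB\to B$ be the codiagonal. Define $A\otimes[1]$ by $\mathrm{Fun}^*(A\otimes[1],N)=\mathrm{Fun}([1],\mathrm{Fun}^*(A,N))$.

**Proposition 2.3.**

(a) *A small diagram $(M_j)$ of $\kappa$-morphisms has a colimit $M$ with $\mathrm{Fun}^*(M,N)\simeq\lim\mathrm{Fun}^*(M_j,N)$ for every logos $N$. It is a $\kappa$-logos. A morphism from $M$ to a $\kappa$-logos is a $\kappa$-morphism if and only if all its restrictions to the $M_j$ are.*

(b) *Every morphism of logoi is $\kappa$-small for all sufficiently large $\kappa$.*

(c) *If $u$ is $\kappa$-small, then $u\otimes[1]$ and $\nabla u$ exist and are $\kappa$-small.*

*Proof.* (a) Let $T$ have underlying category $\operatorname{colim}M_j^\kappa$, with the images of the cones and cocones of all the $T_{M_j}$. Apply Proposition 2.2 and (2).

(b) Let $u:A\to B$. Both logoi are accessible left exact reflections of presheaf categories. By Lemma 2.1(a,b), they are $\lambda$-logoi for all large regular $\lambda$. For large $\lambda$, the functor $u$ also sends a fixed generating set to $\lambda$-compact objects, so it is a $\lambda$-morphism. Fix such a $\lambda$. By (2), $u$ is induced by a functor between the canonical $\lambda$-ary sketches. These sketches are $\kappa$-small for all large $\kappa$.

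(c) For $A\otimes[1]$, use the category $I\times[1]$ with the cones and cocones of $T$ at both ends. For $B\sqcup_AB$, use $I'\sqcup_II'$ with two copies of the cones and cocones of $T'$. ∎

## 3. A Löwenheim–Skolem theorem for lifting problems

The next lemma is a form of Ulmer's limit theorem. See [P] for its history, and [St, §5.5] for an ∞-categorical version. We include the proof.

**Lemma 3.1.** *Let $\mathcal C$ and $\mathcal D$ be $\kappa$-compactly generated presentable categories. Let $\theta:\mathcal C\to\mathrm{Fun}([1],\mathcal D)$ preserve filtered colimits and $\kappa$-compact objects. Let $\mathcal C'\subseteq\mathcal C$ be the full subcategory of those $x$ for which the arrow $\theta(x)$ is invertible. Then $\mathcal C'$ is closed under filtered colimits, and $\mathcal C'\simeq\mathrm{Ind}_\kappa(\mathcal C'\cap\mathcal C^\kappa)$.*

*Proof.* Closure under filtered colimits is clear. We claim that every map $c\to x$, with $c\in\mathcal C^\kappa$ and $x\in\mathcal C'$, factors through an object of $\mathcal C'\cap\mathcal C^\kappa$.

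Write $\theta(c)=(d\to d')$. Since $\theta(x)$ is invertible, the map $\theta(c)\to\theta(x)$ factors as
$$\theta(c)\to\mathrm{id}_{d'}\to\theta(x).$$
The object $x$ is the colimit of the $\kappa$-filtered diagram of factorizations $c\to c'\to x$ with $c'\in\mathcal C^\kappa$. Also, $\mathrm{id}_{d'}$ is $\kappa$-compact in the category of objects under $\theta(c)$. So there is a factorization $c\to c_1\to x$, with $c_1\in\mathcal C^\kappa$, such that $\theta(c)\to\theta(c_1)$ factors through $\mathrm{id}_{d'}$.

Iterating gives a sequence $c\to c_1\to c_2\to\cdots$ over $x$. Its colimit $c_\omega$ is $\kappa$-compact because $\kappa>\omega$. By cofinality, $\theta(c_\omega)$ is a colimit of invertible arrows. This proves the claim.

By the claim, $(\mathcal C'\cap\mathcal C^\kappa)_{/x}$ is $\kappa$-filtered and cofinal in $(\mathcal C^\kappa)_{/x}$. So every $x\in\mathcal C'$ is a $\kappa$-filtered colimit of objects of $\mathcal C'\cap\mathcal C^\kappa$. These objects are $\kappa$-compact in $\mathcal C'$, and the result follows. ∎

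For morphisms of logoi $u:A\to B$ and $g:M\to N$, the category of *lifting problems* is
$$\mathrm{Sq}(u,g)=\mathrm{Fun}^*(A,M)\times_{\mathrm{Fun}^*(A,N)}\mathrm{Fun}^*(B,N).$$
Let
$$\gamma(u,g):\mathrm{Fun}^*(B,M)\to\mathrm{Sq}(u,g)$$
be the evident functor. For geometric morphisms, $f\perp s$ says that $\gamma(s^*,f^*)$ is an equivalence.

If $u$ and $g$ are $\kappa$-morphisms, define $\mathrm{Sq}_\kappa$ and $\gamma_\kappa$ by replacing $\mathrm{Fun}^*$ with $\mathrm{Fun}^*_\kappa$ throughout. The category $\mathrm{Sq}_\kappa(u,g)$ is essentially small.

**Proposition 3.2.** *Let $u$ be $\kappa$-small and let $g$ be any $\kappa$-morphism. Then*
$$\mathrm{Sq}(u,g)\simeq\mathrm{Ind}_\kappa\,\mathrm{Sq}_\kappa(u,g),\qquad \mathrm{Fun}^*(B,M)\simeq\mathrm{Ind}_\kappa\,\mathrm{Fun}^*_\kappa(B,M).$$
*If $\gamma_\kappa(u,g)$ is an equivalence of categories, then so is $\gamma(u,g)$.*

No bound is imposed on the size of $M^\kappa$ or $N^\kappa$. This is what allows us to fix $\kappa$ before constructing the factorization.

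*Proof.* Let $u$ be induced by $\sigma:I\to I'$, with sketches $T$ and $T'$. Let $\mathcal C$ be the comma category of triples
$$(x:I\to M,\quad y:I'\to N,\quad \varphi:gx\to y\sigma).$$
It is presentable, and its colimits are computed pointwise.

We first identify $\mathcal C^\kappa$. Mapping spaces in $\mathcal C$ are pullbacks of mapping spaces in the three functor categories. So by (F2), a triple is $\kappa$-compact if $x$ and $y$ have $\kappa$-compact values.

The projections to $x$ and to $y$ are jointly conservative. Their left adjoints are $x\mapsto(x,\sigma_!gx,\text{unit})$ and $y\mapsto(\varnothing,y,!)$, where $\sigma_!$ is left Kan extension. Both $g$ and $\sigma_!$ preserve $\kappa$-compact objects. Hence the triples with $\kappa$-compact values generate $\mathcal C$, and by (F1) they are exactly the objects of $\mathcal C^\kappa$.

Let $\theta(x,y,\varphi)$ be the following family of arrows:

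- the comparison maps of $x$ for the cones and cocones of $T$;
- the comparison maps of $y$ for the cones and cocones of $T'$;
- one component $\varphi_i$ for each isomorphism class of objects $i\in I$.

This family is an arrow in a product $\mathcal D$ of fewer than $\kappa$ copies of $M$ and $N$. An object of $\mathcal D$ is $\kappa$-compact exactly when its components are.

The functor $\theta$ preserves filtered colimits, since these commute with finite limits in $M$ and $N$. It preserves $\kappa$-compact objects, since $g$ does and since $M^\kappa$ and $N^\kappa$ are closed under finite limits and $\kappa$-small colimits.

By Proposition 2.2, $\mathcal C'=\mathrm{Sq}(u,g)$ and $\mathcal C'\cap\mathcal C^\kappa=\mathrm{Sq}_\kappa(u,g)$. Lemma 3.1 gives the first equivalence. The second is the special case $\mathrm{Sq}(\mathrm{id}_B,\mathrm{id}_M)$.

Filtered colimits on both sides of $\gamma(u,g)$ are pointwise, so $\gamma(u,g)$ preserves them. It is therefore obtained by applying $\mathrm{Ind}_\kappa$ to $\gamma_\kappa(u,g)$. ∎

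## 4. Proof of Theorem A, and consequences

Let $\Sigma$ and $\Sigma^+$ be the sets of inverse image functors of the members of $S$ and $S^+$. Thus $\Sigma^+$ consists of the morphisms $u$ and $u\otimes[1]$, for $u\in\Sigma$, and their iterated codiagonals. The universal properties give

$$\gamma(u\otimes[1],g)=\mathrm{Fun}([1],\gamma(u,g)),\qquad \gamma(\nabla u,g)=\text{the diagonal of }\gamma(u,g).\tag{3}$$

By Propositions 2.2 and 2.3, the same formulas hold for $\gamma_\kappa$ when $u$ is $\kappa$-small and $g$ is a $\kappa$-morphism.

By (3), $S^+\subseteq\mathcal R$. Like every right orthogonality class, $\mathcal R$ is closed under pullbacks, limits and composites of towers. So every composite described in Theorem A lies in $\mathcal R$.

**Step 1: the construction.** Let $f$ be a geometric morphism, with inverse image $g_0:M_0\to N$. By Proposition 2.3(b), choose $\kappa$ such that

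$$g_0\text{ is a }\kappa\text{-morphism and every member of }\Sigma\text{ is }\kappa\text{-small.}\tag{4}$$

By Proposition 2.3(c), every member of $\Sigma^+$ is then $\kappa$-small.

We define a chain $(M_\alpha)_{\alpha\le\kappa}$ with compatible morphisms $g_\alpha:M_\alpha\to N$. At limit ordinals, take colimits. Given $g_\alpha$, choose one representative of each isomorphism class in $\mathrm{Sq}_\kappa(u,g_\alpha)$, for each $u\in\Sigma^+$. This gives a set of squares $i$, each from some $u_i:A_i\to B_i$ to $g_\alpha$. Put
$$M_{\alpha+1}=M_\alpha\sqcup_{\coprod_iA_i}\coprod_iB_i ,$$
and let $g_{\alpha+1}$ be the induced morphism to $N$.

By Proposition 2.3(a), all the objects in this construction are $\kappa$-logoi and all the maps are $\kappa$-morphisms. Write $g:M\to N$ for the last stage, $\alpha=\kappa$.

**Step 2: $\gamma_\kappa(u,g)$ is essentially surjective for $u\in\Sigma^+$.** Write $u:A\to B$, where $A=\mathcal S[T]$ for a $\kappa$-small sketch $T$ on a category $I$. Take a lifting problem in $\mathrm{Sq}_\kappa(u,g)$. Its component $A\to M$ is a model $I\to M^\kappa$.

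By Lemma 2.1(c), $M^\kappa=\operatorname{colim}_{\alpha<\kappa}M_\alpha^\kappa$. Since $I$ is $\kappa$-small, the functor $I\to M^\kappa$ lifts to some $M_\alpha^\kappa$. The lift has fewer than $\kappa$ comparison maps, and each becomes invertible at some stage. So the lift becomes a model at some stage $\beta<\kappa$.

The lifting problem therefore comes from $\mathrm{Sq}_\kappa(u,g_\beta)$. By construction, it is solved by a $\kappa$-morphism $B\to M_{\beta+1}\to M$.

**Step 3: $\gamma(u,g)$ is an equivalence for $u\in\Sigma$.** First let $u\in\Sigma^+$, and consider the map induced by $\gamma_\kappa(u,g)$ on maximal subgroupoids. By Step 2 and (3), this map and all its iterated diagonals are surjective on $\pi_0$. It is therefore an equivalence.

Now let $u\in\Sigma$, and apply this to $u$ and to $u\otimes[1]$. By (3), $\gamma_\kappa(u,g)$ induces equivalences on the groupoids of objects and on the groupoids of arrows. So it is an equivalence of categories. By Proposition 3.2, $\gamma(u,g)$ is an equivalence.

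**Step 4: conclusion.** In geometric terms, we have written $f=rt$ with $t^*=g$, and $t\in\mathcal L$ by Step 3. Furthermore:

> **(†)** Whenever (4) holds, $r$ is the composite of a tower of length $\kappa$ whose steps are pullbacks of products of members of $S^+$.

Well-ordering the factors of each product refines this to a tower whose steps are pullbacks of single members of $S^+$. In particular $r\in\mathcal R$. Since $S\subseteq\mathcal R$, we have ${}^\perp\mathcal R=\mathcal L$. Thus $(\mathcal L,\mathcal R)$ is a factorization system.

If $f\in\mathcal R$, then $t\in\mathcal R$ by cancellation. Hence $t\perp t$, so $t$ is an equivalence and $f\simeq r$. This gives the description of $\mathcal R$. ∎

### Examples

Let $s$ be the morphism of classifying toposes that forgets part of a geometric structure. Then $f:X\to Y$ lies in ${}^\perp s$ when the forgotten part descends uniquely and functorially from $X$ to $Y$. Several known systems thus come from a single morphism.

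| Structure | What is retained | Left class |
|---|---|---|
| an invertible arrow | the arrow | surjections |
| an arrow | its source and target | $f^*$ fully faithful |
| a monomorphism | its target | hyperconnected (for 1-toposes) |
| a pointed object | the object | terminally connected |

**Corollary 4.1 (reflections).** *For any set $\mathcal T$ of toposes, the closure of $\mathcal T$ under small limits and $(-)^{[1]}$ is reflective among all toposes.*

*Proof.* Take $S=\{T\to\mathcal S:T\in\mathcal T\}$. The toposes whose terminal map lies in $\mathcal R$ include $\mathcal T$ and are closed under the stated operations. By the description of $\mathcal R$, they all lie in the closure of $\mathcal T$. Factoring $X\to\mathcal S$ gives the reflection of $X$. ∎

For Grothendieck toposes, the Sierpiński space gives the localic reflection and $[0,1]$ gives the Stone–Čech compactification. By the corollary, every geometric theory gives such a reflection.

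**Corollary 4.2 (coreflections).** *For any set $S$, the toposes $E$ such that $\mathrm{Geom}(E,s)$ is an equivalence for all $s\in S$ are coreflective among all toposes.*

*Proof.* The condition says that $\varnothing\to E$ lies in ${}^\perp S$. Factoring $\varnothing\to Y$ gives the coreflection of $Y$. ∎

**Corollary 4.3 (cohomological factorization).** *For any spectrum $E$, the morphisms of ∞-toposes inducing isomorphisms on cohomology with constant coefficients $E$ form the left class of a factorization system.*

*Proof.* For a space $K$, the category $\mathrm{Geom}(X,\mathcal S_{/K})$ is the space of global sections of the constant sheaf $K$ on $X$. Take $S=\{\mathcal S_{/\Omega^{\infty-n}E}\to\mathcal S:n\ge0\}$. ∎

We turn to Osmond's 2-geometries. Let $(\mathcal L,\mathcal R)$ be cogenerated by $S$, and let $J$ be any class of families $(U_i\to V)_i$ of morphisms in $\mathcal R$. Call $X$ *$J$-local* if, for each family in $J$, every morphism $X\to V$ lifts to some $U_i$. Let $\mathcal A$ consist of the $J$-local toposes, the $\mathcal L$-morphisms between them, and all 2-cells.

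**Corollary 4.4.** *For every set $S$ and every such $J$, the inclusion $\mathcal A^{\rm op}\to\mathbf{GTop}^{\rm op}$ is a local right biadjoint in the sense of [O]. That is, it has a left biadjoint on every pseudoslice.*

*Proof* (following [O, §4.3]). Let $X$ be $J$-local and let $t:X\to Y$ lie in $\mathcal L$. For $v:Y\to V$, the composite $vt$ lifts to some $U_i$. By orthogonality, so does $v$. Hence $Y$ is $J$-local.

By this and cancellation, $X/\mathcal A$ is the full sub-2-category of $X/\mathbf{GTop}$ on the $\mathcal L$-morphisms. Taking the left factor of a morphism is a coreflection onto it. Pass to opposites. ∎

When $\mathcal L$ is the class of terminally connected morphisms and $J$ consists of the étale covers, this is the geometry of local toposes that motivated [O].

## 5. Proof of Theorem C

### The factorization and the upper bound

Let $\pi$ be the forgetful morphism from the classifier of pointed objects to the object classifier. It is étale, and the étale morphisms are exactly its pullbacks.

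For $f:X\to Y$ and $s=\pi$, the functor (1) goes from pairs $(A\in Y,\ a\in\Gamma(Y,A))$ to pairs $(A\in Y,\ a\in\Gamma(X,f^*A))$. It is a map of discrete opfibrations (left fibrations) over $Y$. So it is an equivalence exactly when $f$ is terminally connected.

An arrow of pointed objects is an arrow together with a point of its source. Hence $\pi^{[1]}$ is étale. Diagonals of étale morphisms are étale, so $\{\pi\}^+$ consists of étale morphisms. Theorem A now gives part 1.

The morphism $\pi^*$ comes from finite sketches, so it is $\kappa$-small for every uncountable regular $\kappa$. A product of étale morphisms over a fixed base is pro-étale, being the cofiltered limit of its finite subproducts. So (†) gives the upper bound in part 3.

From now on, all toposes are Grothendieck toposes.

### Unbounded height

The example rests on the classical idea of iterating quasi-components. For an ordinal $\alpha$, put
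$$X_\alpha=(\alpha\times\omega)\cup\{(\alpha,0),(\alpha,1)\}.$$
The basic neighbourhoods of a point $(\beta,k)$ are the sets
$$N(\beta,k,n)=\{(\beta,k)\}\cup\{(\gamma,m):\gamma<\beta,\ m\ge n\},\qquad n<\omega.$$
These sets decrease with $n$, and $(\gamma,m)\in N(\beta,k,n)$ implies $N(\gamma,m,n)\subseteq N(\beta,k,n)$. So they form a base for a topology. All points are closed.

For $\beta\le\alpha$, the set $W_\beta=\beta\times\omega$ is open. Let $Q_\beta$ be its complement. Thus $Q_\alpha$ consists of the two top points.

**Lemma 5.1.** *Let $(Z_\beta)_{\beta\le\alpha}$ be a tower with pro-étale steps and $Z_0=\mathbf{Set}$. Every morphism $\mathrm{Sh}(X_\alpha)\to Z_\alpha$ sends the two top points to isomorphic points.*

*Proof.* Each $Z_\beta$ is localic. Let $P_\beta$ be its space of points. The morphism gives compatible continuous maps $t_\beta:X_\alpha\to P_\beta$. Taking spaces of points preserves limits. So $P_\delta=\lim_{\beta<\delta}P_\beta$ at limit ordinals, and each fibre of $P_{\beta+1}\to P_\beta$ is a limit of discrete spaces.

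We show by induction that $t_\beta$ is constant on $Q_\beta$. The zero and limit cases are immediate.

Suppose it holds for some $\beta<\alpha$. Then $t_{\beta+1}$ maps $Q_\beta$ into a single fibre. It therefore suffices to show that every locally constant function on $Q_\beta$ is constant on $Q_{\beta+1}$. This holds because every neighbourhood of a point of $Q_{\beta+1}$ contains $(\beta,m)$ for all large $m$. ∎

**Lemma 5.2.** *Every terminally connected morphism $t:\mathrm{Sh}(X_\alpha)\to Z$ sends the two top points to non-isomorphic points.*

*Proof.* Call an open set *visible* if it equals $t^*U$ for a subterminal object $U$ of $Z$. Unions of visible sets are visible.

Suppose open sets $V_1,V_2$ cover $X_\alpha$ and $V_1\cap V_2=t^*U$. We claim that $V_1$ is visible. Let $A=1\sqcup_U1$ in $Z$. Its two canonical sections $e_1,e_2$ have equalizer $U$. There is a section of $t^*A$ equal to $t^*e_1$ on $V_1$ and to $t^*e_2$ on $V_2$. By terminal connectedness, it is $t^*e$ for a section $e$ of $A$. The equalizer of $e$ and $e_1$ pulls back to $V_1$, which proves the claim.

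If $W_\beta$ is visible, apply the claim to $V_1=W_\beta\cup\{(\beta,k)\}$ and $V_2=X_\alpha\setminus\{(\beta,k)\}$. It shows that $W_\beta\cup\{(\beta,k)\}$ is visible. By induction, every $W_\beta$ is visible, and so is $W_\alpha\cup\{(\alpha,0)\}$. This set separates the two top points. ∎

A shorter tower can be padded with identities. So the two lemmas show that $\mathrm{Sh}(X_\alpha)\to\mathbf{Set}$ has height greater than $\alpha$. This proves part 2.

The gap in [O, Theorem 5.4.10] is that lifting of global elements is checked only for the objects of a site for the limit topos. This does not imply lifting for all sheaves.

### The bound $\kappa$ is attained

For $\alpha<\kappa$, the space $X_\alpha$ has a base of size less than $\kappa$. The sheaf conditions on this base are $\kappa$-small limit conditions, so sheaves are closed under $\kappa$-filtered colimits of presheaves. By Lemma 2.1, $\mathrm{Sh}(X_\alpha)$ is a $\kappa$-logos.

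By Proposition 2.3(a), the product of toposes $X=\prod_{\alpha<\kappa}\mathrm{Sh}(X_\alpha)$ is a $\kappa$-logos, and the inverse image of $X\to\mathbf{Set}$ is a $\kappa$-morphism.

Suppose $X\to\mathbf{Set}$ has height $\alpha<\kappa$, witnessed by a terminally connected $t:X\to Z_\alpha$. Let $t'$ be the terminally connected factor of $\mathrm{Sh}(X_\alpha)\to\mathbf{Set}$. The projection $p:X\to\mathrm{Sh}(X_\alpha)$ has a section $i$, since every factor has a point.

By orthogonality, $t'p$ factors through $t$. Hence $t'$ factors through $ti$. But $ti$ identifies the two top points by Lemma 5.1, while $t'$ separates them by Lemma 5.2. This contradiction completes part 3.

### When one step suffices

Let $f:X\to Y$, and suppose $\Gamma(X,-)$ preserves filtered colimits. We use the construction of [O, CO]. Choose $\kappa$ such that $Y$ is a $\kappa$-logos. The pairs $j=(A,a)$, with $A\in Y^\kappa$ and $a\in\Gamma(X,f^*A)$, form an essentially small category with finite limits. This category is cofiltered.

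Put $Z=\lim_j Y/A$, with projections $p_j$. Then $Z\to Y$ is pro-étale, and $f$ lifts canonically to $t:X\to Z$.

By (F3), each object $B$ of $Z$ is the filtered colimit of the objects $p_j^*p_{j*}B$. Also, each object of $Y/A$ is a filtered colimit of objects $C\to A$ with $C\in Y^\kappa$. By hypothesis, any section of $t^*B$ therefore lifts, along some map $p_j^*C\to B$ with $C\in Y^\kappa$, to a section of $t^*p_j^*C$.

This lift is an element $c\in\Gamma(X,f^*C)$ lying over $a$. So $(C,c)\to(A,a)$ is a morphism of indices. The projection $Z\to Y/C$ then defines a section of $p_j^*C$ that pulls back to $c$.

Thus $\Gamma(Z,B)\to\Gamma(X,t^*B)$ is surjective for all $B$. Applying surjectivity to the equalizer of two sections gives injectivity. So $t$ is terminally connected, which proves part 4. ∎

## 6. Proof of Theorem B

### Parts 1 and 2

We use the theorem of Gaifman and Hales [G, H]: there are arbitrarily large complete Boolean algebras that are generated, as complete Boolean algebras, by a countable set.

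For part 1, let $s$ be the continuous bijection from the discrete two-point space to the Sierpiński space. Using only invertible 2-cells, $\varnothing\to E$ is orthogonal to $s$ exactly when every subterminal object of $E$ is complemented.

For part 2, let $S$ consist of the maps $(2^\lambda\setminus\{0\})\sqcup\{0\}\to2^\lambda$, for all cardinals $\lambda$. The category $\mathrm{Geom}(E,\mathrm{Sh}(2^\lambda))$ is the discrete category of $\lambda$-indexed families of complemented subterminals. Such a family lifts, uniquely, exactly when its join is complemented. So $\varnothing\to E$ lies in ${}^\perp S$ exactly when the complemented subterminals of $E$ are closed under arbitrary joins.

In either case, suppose $\varnothing\to\mathrm{Sh}(2^\omega)$ has a factorization, with middle topos $E$. The complemented subterminals of $E$ form a complete Boolean algebra $B_E$, with joins computed in $E$.

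Let $B$ be a countably generated complete Boolean algebra. Its generators define a morphism $\mathrm{Sh}(B)\to\mathrm{Sh}(2^\omega)$. Since $\varnothing\to\mathrm{Sh}(B)$ is in the left class, this morphism lifts to $E$.

The lift gives a complete Boolean homomorphism $B_E\to B$ whose image contains the generators. It is therefore surjective. So $|B|\le|B_E|$ for every such $B$, contradicting the Gaifman–Hales theorem. ∎

### Part 3

Write $\mathrm{Pt}(Z)=\mathrm{Geom}(\mathbf{Set},Z)$. This category is locally small, and for every small category $D$,
$$\mathrm{Geom}(\mathbf{Set}^D,Z)\simeq\mathrm{Fun}(D,\mathrm{Pt}(Z)).$$
Call $Z$ *$s$-local* if $s\perp(Z\to\mathbf{Set})$, that is, if $\mathrm{Geom}(s,Z)$ is an equivalence.

Our three morphisms will impose two things on automorphism groups of points: an operation that need not be continuous, and a compactness condition. Applying the operation and taking limits, alternately, will then produce arbitrarily many automorphisms.

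**The first two morphisms.** Let $D$ be the category generated by an arrow $u:b\to a$, an automorphism $h$ of $b$ and an automorphism $g$ of $a$, subject to $gu=uh$. Let $D_1$ be freely generated by $u$ and the automorphism $h$. Let $D_2$ be freely generated by $u$ and the automorphism $g$. For $i=1,2$, let $s_i:\mathbf{Set}^{D_i}\to\mathbf{Set}^D$ have restriction as its inverse image.

A topos $Z$ is local for $s_1$ and $s_2$ if and only if the following holds.

> **(i)** For each arrow $u:b\to a$ of $\mathrm{Pt}(Z)$, the relation $gu=uh$ is the graph of a bijection $u_*:\mathrm{Aut}(b)\to\mathrm{Aut}(a)$.

Indeed, locality implies that every $D_i$-diagram of points extends uniquely to a $D$-diagram, which is (i).

Conversely, (i) gives these unique extensions, and it implies $(vu)_*=v_*u_*$. Let $(v_b,v_a)$ be a morphism of $D_1$-diagrams from $(u,h)$ to $(u',h')$. Then
$$(v_a)_*u_*h=u'_*(v_b)_*h=u'_*h',$$
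so it is also a morphism of the extended diagrams. The argument for $D_2$ is the same, using the inverse bijections.

**The third morphism.** Let $D_3$ be generated by arrows $p,q:b\to a$, automorphisms $h_n$ of $b$ and automorphisms $g_n,g_n'$ of $a$, for $n<\omega$, subject to
$$g_np=ph_n,\qquad g'_nq=qh_n.$$
Let $V\subseteq\mathbf{Set}^{D_3}$ be the full subcategory of those $E$ such that the group generated by the $g_n^{-1}g'_n$ has finite orbits on $E(a)$.

This subcategory is closed under finite limits, colimits and subobjects. It is generated by the quotients of representables that it contains. So it is a topos, by Giraud's theorem. Let $s_3:\mathbf{Set}^{D_3}\to V$ have the inclusion as its inverse image. The functor $\mathrm{Geom}(s_3,Z)$ is always fully faithful.

If a group has an infinite orbit, then so does some countably generated subgroup. Hence a topos $Z$ satisfying (i) is $s_3$-local if and only if the following holds.

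> **(ii)** For all $p,q:b\to a$ in $\mathrm{Pt}(Z)$, the subgroup $K_{p,q}\subseteq\mathrm{Aut}(a)$ generated by the elements $p_*(h)^{-1}q_*(h)$ has finite orbits on every stalk $a^*E$.

Put $S=\{s_1,s_2,s_3\}$.

**A family of $S$-local toposes.** Let $\lambda$ be an infinite cardinal. Let $G=\mathbb F_2^{\lambda}$ with its profinite topology, and let $H$ be the same group with the discrete topology. For $1\le\alpha<\lambda$, let $x_\alpha\in G$ be the characteristic function of $[0,\alpha)$.

The families $(x_\alpha)$ and $(x_\alpha+x_{\alpha+1})$ are both linearly independent. Both span subspaces of codimension $2^\lambda$. So the abstract group $G$ has an automorphism $\phi$ with
$$\phi(x_\alpha)=x_\alpha+x_{\alpha+1}\qquad(1\le\alpha<\lambda).$$

Let $Z_\lambda$ be the category of tuples $(E_b,E_a,p,q)$. Here $E_b$ is an $H$-set, $E_a$ is a continuous $G$-set, and $p,q:E_b\to E_a$ are maps with
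$$p(h\cdot e)=h\cdot p(e),\qquad q(h\cdot e)=\phi(h)\cdot q(e).$$
This is the Artin gluing along the accessible left exact functor $E\mapsto E\times\phi^*E$, from continuous $G$-sets to $H$-sets. It is therefore a Grothendieck topos.

Its open part is the topos of continuous $G$-sets, and its closed complement is the topos of $H$-sets. Each of these has a single point up to isomorphism, and every point of $Z_\lambda$ factors through one of them. So every point of $Z_\lambda$ is isomorphic to $a:E\mapsto E_a$ or to $b:E\mapsto E_b$.

We compute the arrows between these points. Let $N$ range over the open subgroups of $G$. The functor $a$ is pro-represented by the objects $(\varnothing,G/N)$. The functor $b$ is pro-represented by the objects $(H,\ G/N\sqcup G/N,\ p,\ q)$, where $p(h)$ is the class of $h$ in the first summand and $q(h)$ is the class of $\phi(h)$ in the second. By the Yoneda lemma,
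$$\mathrm{End}(a)=G,\qquad \mathrm{End}(b)=H,\qquad \mathrm{Hom}(a,b)=\varnothing,\qquad \mathrm{Hom}(b,a)=Gp\sqcup Gq,$$
with $G$ acting freely on the last set.

Since $G$ is abelian, (i) holds. Explicitly, $u_*=\phi$ for $u\in Gq$, and $u_*$ is the identity of the underlying group for every other arrow $u$.

Condition (ii) holds for pairs with target $a$, because the compact group $G$ has finite orbits on continuous $G$-sets. It holds for pairs with target $b$, because the group in (ii) is then trivial. So $Z_\lambda$ is $S$-local.

**There is no reflection.** Let $D_0$ be freely generated by arrows $p,q:b\to a$ and an automorphism $g_0$ of $a$. Suppose $\mathbf{Set}^{D_0}\to R$ is a reflection into the $S$-local toposes. It gives a $D_0$-diagram in $\mathrm{Pt}(R)$, which we denote by the same letters. Put
$$\Lambda=\mathrm{Aut}_{\mathrm{Pt}(R)}(a),\qquad \psi=q_*p_*^{-1}:\Lambda\to\Lambda,\qquad K=K_{p,q}.$$
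Then $g^{-1}\psi(g)\in K$ for every $g\in\Lambda$.

Fix $\lambda$. The diagram $(p,q,x_1)$ in $\mathrm{Pt}(Z_\lambda)$ defines a morphism $\mathbf{Set}^{D_0}\to Z_\lambda$. It factors through some $r:R\to Z_\lambda$. The induced homomorphism $\rho:\Lambda\to G$ satisfies $\rho(g_0)=x_1$ and $\rho\psi=\phi\rho$.

We prove by induction that $x_\alpha\in\rho(\Lambda)$ for $1\le\alpha<\lambda$. If $x_\alpha=\rho(g)$, then
$$x_{\alpha+1}=x_\alpha+\phi(x_\alpha)=\rho\big(g^{-1}\psi(g)\big)\in\rho(K).$$

Let $\delta<\lambda$ be a limit ordinal. For $1\le\alpha<\delta$, choose $k_\alpha\in K$ with $\rho(k_\alpha)=x_{\alpha+1}$. Choose an ultrafilter $\mathcal U$ on $[1,\delta)$ containing all final segments.

For an object $E$ of $R$ and $e\in a^*E$, the orbit $Ke$ is finite by (ii). So there is a unique element $k(e)$ that equals $k_\alpha(e)$ for $\mathcal U$-almost all $\alpha$. The maps $k$ are natural in $E$, since each $k_\alpha$ is. On each finite $K$-orbit, $k$ agrees with some $k_\alpha$, so $k$ is bijective. Thus $k\in\Lambda$.

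Now take $E=r^*(\varnothing,G/N)$. We find that $\rho(k)\equiv x_{\alpha+1}\pmod N$ for $\mathcal U$-almost all $\alpha$. The net $(x_{\alpha+1})_{\alpha<\delta}$ converges to $x_\delta$, and $N$ is an arbitrary open subgroup. Hence $\rho(k)=x_\delta$, which completes the induction.

It follows that $|\Lambda|\ge\lambda$ for every infinite cardinal $\lambda$. This is impossible, since $\Lambda$ is a set. So $\mathbf{Set}^{D_0}$ has no reflection. A factorization of $\mathbf{Set}^{D_0}\to\mathbf{Set}$ for $({}^\perp(S^\perp),S^\perp)$ would provide one, so this pair is not a factorization system. ∎
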